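\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Dt}{\partial_t}
\newcommand{\eb}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large A short construction of exponential attractors for the reaction-diffusion problem with an arbitrary convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a reaction-diffusion system in a bounded domain whose solutions are constrained to a bounded closed convex set $\K\subset\R^n$ containing the origin. Segatti and Zelik proved that it has an exponential attractor, and hence a finite-dimensional global attractor, when $\K$ is smooth or is a simplex. We give a short proof which works for every $\K$. It rests on one differential inequality for a Gaussian sum over pairs of trajectories. The resulting bound for the dimension of the global attractor is the Kaplan--Yorke bound of the differentiable theory.
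\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, let $\lambda>0$, and let $\K\subset\R^n$ be a bounded closed convex set with $0\in\K$. We are interested in the dynamics, for large times, of the system
\begin{equation}\label{eq}
\begin{cases}
\Dt u-\Delta u+\partial I_\K(u)-\lambda u\ni0,\\
u|_{t=0}=u_0,\quad u|_{\partial\Omega}=0,
\end{cases}
\end{equation}
for a function $u=u(t,x)$ with values in $\K$. The multivalued term is the subdifferential of the indicator function of $\K$, that is, the normal cone
$$
\partial I_\K(y)=\{h\in\R^n:\ h\cdot(y-p)\ge0\ \text{ for all }p\in\K\},\qquad y\in\K.
$$
In models of phase change, $u$ is a vector of volume fractions and $\K$ is a simplex. When $\K$ is an interval, \eqref{eq} is the double obstacle Allen--Cahn equation.

Solvability of \eqref{eq} belongs to the classical theory of monotone operators \cite{Br}. Estimating the dimension of the attractor is harder. The constraint destroys differentiability with respect to $u_0$, which the volume contraction method \cite{CF,Te} requires. Segatti and Zelik \cite{SZ} overcame this when $\partial\K$ is of class $C^{2,1}$ and when $\K$ is a simplex. In these cases they constructed an exponential attractor \cite{EFNT} in the metric of $L^\infty$, bounded in $C^{2-\nu}$ for all $\nu>0$, and they expected the same for general $\K$. Their main step is an $L^1$-estimate for the difference of two Lagrange multipliers, proved by a separate penalization in each of the two cases. It controls the time derivative of the difference of solutions, so that the method of $l$-trajectories \cite{MP} and the abstract theorem of \cite{EMZ} apply. Pra\v z\'ak, Priyasad and Zelina \cite{PPZ} follow a similar route for scalar equations with a maximal monotone graph.

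The closest work to ours is that of Kasyanov \cite{Ka}. He showed, for abstract evolution inclusions, that the energy inequality for differences of solutions already forces the global attractor to have finite dimension in the Hilbert norm. In the present notation, his bound has the optimal order $\lambda^{N/2}$. He considers trajectories which start in a small ball and end up separated, and shows that they stay separated on a time interval. He then selects a time at which half of them lie in one $H^1$-ball, covers that ball in $L^2$, and iterates over dyadic scales. Adapting this recursion to the images of the phase space, and adding the criterion of \cite{Pr,CS} and the regularity estimates of \cite{SZ}, is the shortest route to the theorem of \cite{SZ} that we can assemble from the literature.

Our aim is to prove that theorem, for every $\K$, by a direct computation. Given $\alpha>0$ and any solutions $u_1,\dots,u_m$, we show that
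\begin{equation}\label{0.G}
G(t):=\sum_{j,l=1}^m\exp\Big(-\tfrac12e^{2\alpha t}\|u_j(t)-u_l(t)\|_{L^2}^2\Big)
\quad\text{satisfies}\quad G'\ge-\Lambda G,
\end{equation}
with $\Lambda$ independent of $m$. Initially $G$ is of order $m^2$. If the solutions are well separated at time $t$, only the $m$ diagonal terms matter, and therefore $m\le Ce^{\Lambda t}$. This covers the image of the whole phase space at once. No localization, selection of times, covering of Sobolev balls or induction over scales is needed, and, as in \cite{Ka}, there is no estimate for the size of a difference of multipliers. Moreover, $\Lambda$ is an explicit sum over eigenvalues, and it reproduces the bound given by volume contraction for smooth equations, constant included.

The sums in \eqref{0.G} are known in time series analysis as Gaussian kernel correlation sums \cite{HKS}. Their derivative with respect to the scale was estimated, in Euclidean space, by Loring \cite{Lo}, and Meckes \cite{Me} characterized the fractal dimension by similar kernel energies. The positivity we use comes from the classical Fourier proof that the Gaussian kernel is positive definite \cite{Sch}. We have not found inequality \eqref{0.G}, or its use for attractors, in earlier work.

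The plan is the following. Section \ref{s1} derives the properties of solutions that we need from the linear heat equation. Section \ref{s2} constructs the attractors under a covering hypothesis, called Assumption $\mathscr N$. Section \ref{s3} contains the new argument: it proves \eqref{0.G}, verifies Assumption $\mathscr N$ and arrives at the main result, Theorem \ref{Th.main}. It ends with more general reaction terms. The approximation of exponential attractors by those of penalized problems, a separate question treated in the last section of \cite{SZ}, is not considered here.

\section{Solvability and regularity}\label{s1}

The results of this section are known or standard, see \cite{Br} and \cite[Section 2]{SZ}. We include proofs so that nothing depends on \cite{SZ}.

\medskip\noindent
\textbf{Notation.} Function spaces consist of $\R^n$-valued functions on $\Omega$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$. We put $Q_T=(0,T)\times\Omega$, $R=\max_{p\in\K}|p|$, and $C^{2-\nu}=C^{1,1-\nu}(\overline\Omega)$ for $0<\nu<1$. The phase space is
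$$
\Phi:=\{u\in L^\infty:\ u(x)\in\K\ \text{a.e.}\},
$$
with the metric of $L^\infty$, in which it is complete.

We use two facts about the linear heat equation with Dirichlet conditions.
\begin{itemize}
\item[(H1)] The kernel of $e^{t\Delta}$ lies between $0$ and $(4\pi t)^{-N/2}e^{-|x-y|^2/4t}$, see \cite{Da}. In particular, its mass is at most one.
\item[(H2)] Let $2\le p<\infty$. The solution of $\Dt y-\Delta y=f$ with zero initial and boundary data satisfies $\|y\|_{W^{2,1}_p(Q_T)}\le C_{p,T}\|f\|_{L^p(Q_T)}$. If $(N+2)/p<\nu<1$, then $W^{2,1}_p(Q_T)$ embeds in the parabolic H\"older space $C^{2-\nu,1-\nu/2}(\overline{Q}_T)$. See \cite[Ch.~IV, \S9 and Ch.~II, \S3]{LSU}.
\end{itemize}

\begin{defin}\label{Def.sol}
A solution of \eqref{eq} is a function $u:[0,\infty)\to\Phi$ with $u(0)=u_0$ such that $u\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ and $\Dt u\in L^2(0,T;H^{-1})$ for all $T>0$ and, for almost every $t$,
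\begin{equation}\label{1.vi}
\langle\Dt u,u-z\rangle+(\nabla u,\nabla(u-z))\le\lambda(u,u-z)\qquad\text{for all }z\in H^1_0\cap\Phi.
\end{equation}
\end{defin}

\begin{theorem}\label{Th.wp}
For every $u_0\in\Phi$, problem \eqref{eq} has exactly one solution. It satisfies
\begin{equation}\label{1.h}
\Dt u-\Delta u=\lambda u-h_u,\qquad h_u\in\partial I_\K(u),\quad|h_u|\le\lambda R\quad\text{a.e.}
\end{equation}
If $w=u-v$ is the difference of two solutions, then $\|w\|^2$ is absolutely continuous on every $[0,T]$ and
\begin{equation}\label{1.en}
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2\le\lambda\|w\|^2.
\end{equation}
\end{theorem}

\begin{proof}
In the class of Definition \ref{Def.sol}, $\|w\|^2$ is absolutely continuous with derivative $2\langle\Dt w,w\rangle$. Test the inequality \eqref{1.vi} for each of $u$, $v$ with the other one and add. This gives \eqref{1.en}, and uniqueness follows.

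For existence, let $\Pi:\R^n\to\K$ be the nearest point projection. It is $1$-Lipschitz, and $y-\Pi y\in\partial I_\K(\Pi y)$ for all $y$. Consider the penalized equation
$$
\Dt u_\eb-\Delta u_\eb=\lambda\Pi u_\eb-h_\eb,\qquad h_\eb:=\eb^{-1}(u_\eb-\Pi u_\eb),
$$
with the data of \eqref{eq}. Its nonlinearity is globally Lipschitz, so it has a global solution. Duhamel's formula for the operator $\Delta-\eb^{-1}$ reads
$$
u_\eb(t)=e^{-t/\eb}e^{t\Delta}u_0+\int_0^t\eb^{-1}e^{-(t-s)/\eb}\,e^{(t-s)\Delta}\big[\Pi u_\eb(s)+\eb\lambda\Pi u_\eb(s)\big]\,ds.
$$
Both $u_0$ and the bracket take values in the closed convex set
$$
\K_\eb:=\{y\in\R^n:\ \dist(y,\K)\le\eb\lambda R\},
$$
which contains $0$. The exponential weights have total mass one. By (H1), $u_\eb(t,x)$ is therefore an average of points of $\K_\eb$, any missing mass being placed at $0$. Hence $u_\eb(t,x)\in\K_\eb$, which says that $|h_\eb|\le\lambda R$. (This is the classical invariance of convex regions, cf.\ \cite{We}.)

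By (H2), $u_\eb-e^{t\Delta}u_0$ is now bounded in $H^1(Q_T)$. Along a sequence $\eb\to0$ we thus have, for every $T$, $u_\eb\to u$ in $L^2(Q_T)$ and $h_\eb\to h_u$ weakly-star in $L^\infty(Q_T)$, with $|h_u|\le\lambda R$. Also $\Pi u_\eb=u_\eb-\eb h_\eb\to u$. So $u$ takes values in $\K$ and solves the heat equation in \eqref{1.h} with the data of \eqref{eq}, which gives the required regularity. For $p\in\K$, the nonnegative functions $h_\eb\cdot(\Pi u_\eb-p)$ converge weakly in $L^2(Q_T)$ to $h_u\cdot(u-p)$. Letting $p$ run through a countable dense subset of $\K$, we get $h_u\in\partial I_\K(u)$ a.e. Testing the equation with $u-z$ gives \eqref{1.vi}.
\end{proof}

\begin{prop}\label{Prop.reg}
For $0<\nu<1$ there is $C_\nu$ such that every solution satisfies
\begin{equation}\label{1.reg}
\|u(t)\|_{C^{2-\nu}}\le C_\nu,\qquad\|u(t+s)-u(t)\|_{L^\infty}\le C_\nu s^{1-\nu/2}
\end{equation}
for $t\ge1$ and $0\le s\le1$. The difference $w=u-v$ of two solutions satisfies
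\begin{equation}\label{1.sm}
\|w(t)\|_{L^\infty}\le e^{\lambda t}(4\pi t)^{-N/4}\|w(0)\|,\qquad t>0.
\end{equation}
\end{prop}

\begin{proof}
The function $tu(t)$ solves the heat equation with zero data and right-hand side $u+t(\lambda u-h_u)$, which is bounded on $Q_T$ by $R+2\lambda RT$. So (H2) gives \eqref{1.reg} for $t=1$, uniformly in $u_0\in\Phi$. For $t>1$, take $u(t-1)$ as the initial datum.

The same argument shows that $w\in W^{2,1}_p((\tau,T)\times\Omega)$ for all $\tau>0$ and $p<\infty$. We may therefore differentiate $\rho:=e^{-2\lambda t}|w|^2$. Since $\partial I_\K$ is monotone,
$$
\Dt\rho-\Delta\rho=-2e^{-2\lambda t}\big(|\nabla w|^2+(h_u-h_v)\cdot w\big)\le0,\qquad\rho|_{\partial\Omega}=0.
$$
Duhamel's formula and (H1) give
$$
\rho(t)\le e^{(t-\tau)\Delta}\rho(\tau)\le(4\pi(t-\tau))^{-N/2}\|w(\tau)\|^2.
$$
Letting $\tau\to0$, we obtain \eqref{1.sm}.
\end{proof}

\section{The global attractor and exponential attractors}\label{s2}

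By Theorem \ref{Th.wp}, the formula $S(t)u_0:=u(t)$ defines a semigroup on $\Phi$, and the sets $S(t)\Phi$ decrease with $t$. Each $S(t)$ is continuous by \eqref{1.sm}. By \eqref{1.reg} and the Arzel\`a--Ascoli theorem, the closure of $S(1)\Phi$ in $\Phi$ is a compact absorbing set, bounded in every $C^{2-\nu}$.

We write $\dist_V(X,Y):=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_V$. A semigroup of continuous maps with a compact absorbing set has a global attractor \cite[Ch.~I, Theorem 1.1]{Te}. Thus there is a compact set $\A\subset\Phi$ with $S(t)\A=\A$ for all $t\ge0$ and $\dist_{L^\infty}(S(t)\Phi,\A)\to0$ as $t\to\infty$.

The fractal dimension of $X\subset\Phi$ is
$$
\dim_fX:=\limsup_{r\to0}\frac{\ln N_r(X)}{\ln(1/r)},
$$
where $N_r(X)$ is the least number of closed $L^\infty$-balls of radius $r$ that cover $X$.

\begin{defin}\label{Def.ea}
An exponential attractor is a compact set $\M\subset\Phi$ such that
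\begin{itemize}
\item[(E1)] $S(t)\M\subset\M$ for all $t\ge0$;
\item[(E2)] $\dim_f\M<\infty$;
\item[(E3)] $\dist_{L^\infty}(S(t)\Phi,\M)\le Ce^{-\beta t}$ for some $C,\beta>0$ and all $t\ge0$.
\end{itemize}
\end{defin}

We construct such a set from the following property, which is verified in the next section.

\medskip\noindent
\textbf{Assumption $\mathscr N$.} \emph{There are constants $\beta>0$, $\gamma\ge0$, $C>0$ and finite sets $E_k\subset S(k)\Phi$, $k=1,2,\dots$, such that}
\begin{equation}\label{2.net}
\#E_k\le Ce^{\gamma k},\qquad\dist_{L^\infty}(S(k)\Phi,E_k)\le Ce^{-\beta k}.
\end{equation}

This is the covering condition of Pra\v z\'ak \cite{Pr}, and the construction below is the usual one, see \cite{EFNT,Pr,CS}.

\begin{theorem}\label{Th.cond}
Under Assumption $\mathscr N$, the semigroup $S(t)$ has an exponential attractor $\M$ with rate $\beta$, bounded in every $C^{2-\nu}$. Moreover,
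$$
\dim_f\A\le\gamma/\beta,\qquad\dim_f\M\le1+\gamma/\beta.
$$
\end{theorem}

\begin{proof}
The bound for $\A$ follows from \eqref{2.net}, because $\A\subset S(k)\Phi$ for all $k$. Let $\M$ be the closure in $\Phi$ of
$$
\bigcup_{k\ge1}\ \bigcup_{t\ge0}S(t)E_k\ \subset\ S(1)\Phi.
$$
It is bounded in every $C^{2-\nu}$, and (E1) holds by continuity of $S(t)$. Property (E3) is trivial for $t<1$. For $k\le t<k+1$ it follows from \eqref{2.net}, since $S(t)\Phi\subset S(k)\Phi$ and $E_k\subset\M$.

To cover $\M$, fix $\theta\in(1/2,1)$ and an integer $l\ge1$. If $k+t\ge l$, then $S(t)E_k$ lies in $S(l)\Phi$, hence within $Ce^{-\beta l}$ of $E_l$. The remaining points of the union lie on the arcs $\{S(t)y:0\le t\le l\}$ with $y\in E_k$, $k<l$. There are at most $Cle^{\gamma l}$ such arcs. By \eqref{1.reg}, each is covered by $1+le^{\beta l/\theta}$ balls of radius $C_\theta e^{-\beta l}$. Hence $\M$ is covered by $C'l^2e^{(\gamma+\beta/\theta)l}$ closed balls of radius $C'e^{-\beta l}$, with $C'$ independent of $l$. So $\M$ is compact and $\dim_f\M\le\gamma/\beta+1/\theta$. Let $\theta\to1$.
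\end{proof}

\section{An estimate for Gaussian sums and verification of Assumption $\mathscr N$}\label{s3}

\subsection{The case of an arbitrary convex $\K$}

Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2$ formed by Dirichlet eigenfunctions, $-\Delta e_k=\mu_ke_k$, with $0<\mu_1\le\mu_2\le\dots\to\infty$. Each eigenvalue of the scalar Laplacian is thus repeated $n$ times. For $\alpha>0$ put
\begin{equation}\label{3.L}
\Lambda(\alpha):=\sum_k(\lambda+\alpha-\mu_k)_+,
\end{equation}
where $x_+=\max\{x,0\}$. The sum has finitely many nonzero terms.

\begin{theorem}\label{Th.net}
If $0<\beta<\alpha$, then Assumption $\mathscr N$ holds with exponents $\beta$ and $\gamma=\Lambda(\alpha)$.
\end{theorem}

The proof uses the following inequality, which has nothing to do with the equation.

\begin{lemma}\label{Lem.G}
Let $z_1,\dots,z_m$ and $e$ be vectors of a real Hilbert space, $\|e\|=1$, and let $z_{jl}=z_j-z_l$. Then
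$$
\sum_{j,l=1}^m(z_{jl},e)^2\exp\big(-\tfrac12\|z_{jl}\|^2\big)\le\sum_{j,l=1}^m\exp\big(-\tfrac12\|z_{jl}\|^2\big).
$$
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in the span of $z_1,\dots,z_m,e$. For $z$ in this span, $\exp(-\frac12\|z\|^2)=\mathbb E\exp(i(\xi,z))$. Differentiating twice in the direction $e$ gives
$$
\big(1-(z,e)^2\big)\exp\big(-\tfrac12\|z\|^2\big)=\mathbb E\big[(\xi,e)^2\exp(i(\xi,z))\big].
$$
Put $z=z_{jl}$ and sum over $j,l$. The right-hand side becomes
\[
\mathbb E\Big[(\xi,e)^2\Big|\sum_j\exp(i(\xi,z_j))\Big|^2\Big]\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.net}]
Let $u_1,\dots,u_m$ be solutions of \eqref{eq}. Put
$$
z_{jl}(t):=e^{\alpha t}\big(u_j(t)-u_l(t)\big),\qquad G(t):=\sum_{j,l=1}^m\exp\big(-\tfrac12\|z_{jl}(t)\|^2\big).
$$
By the energy inequality \eqref{1.en},
$$
\frac12\frac d{dt}\|z_{jl}\|^2\le(\lambda+\alpha)\|z_{jl}\|^2-\|\nabla z_{jl}\|^2\le\sum_k(\lambda+\alpha-\mu_k)_+(z_{jl},e_k)^2.
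$$
The function $G$ is absolutely continuous, and Lemma \ref{Lem.G} gives, for almost every $t$,
\begin{equation}\label{3.key}
-G'\le\sum_k(\lambda+\alpha-\mu_k)_+\sum_{j,l}(z_{jl},e_k)^2\exp\big(-\tfrac12\|z_{jl}\|^2\big)\le\gamma G.
\end{equation}
If $D$ is the diameter of $\Phi$ in $L^2$, then $G(0)\ge m^2e^{-D^2/2}$. Therefore
\begin{equation}\label{3.low}
G(t)\ge m^2q(t),\qquad q(t):=e^{-D^2/2-\gamma t}.
\end{equation}

Since $\alpha>\beta$, we can fix $B$ so large that $\exp(-\frac12B^2e^{2(\alpha-\beta)t})\le q(t)/2$ for all $t\ge0$. Suppose that, at some time $t$, the points $u_1(t),\dots,u_m(t)$ have mutual $L^2$-distances at least $Be^{-\beta t}$. Then each off-diagonal term of $G(t)$ is at most $q(t)/2$, and \eqref{3.low} yields
$$
m^2q(t)\le m+\tfrac12m^2q(t),\qquad\text{that is,}\qquad m\le2e^{D^2/2}e^{\gamma t}.
$$
Choose such a family with the largest possible $m$. Every point of $S(t)\Phi$ is then within $L^2$-distance $Be^{-\beta t}$ of some $u_j(t)$. By \eqref{1.sm}, $S(1)$ is Lipschitz from the $L^2$-metric to the $L^\infty$-metric. Hence the sets $E_{t+1}:=\{u_1(t+1),\dots,u_m(t+1)\}$, chosen in this way for $t=0,1,2,\dots$, satisfy \eqref{2.net}.
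\end{proof}

We can now state the main result.

\begin{theorem}\label{Th.main}
Let $\K\subset\R^n$ be any bounded closed convex set containing the origin, and let $0<\beta<\alpha$. Then the semigroup of problem \eqref{eq} has an exponential attractor $\M\subset\Phi$, bounded in $C^{2-\nu}$ for every $\nu\in(0,1)$, with
$$
\dist_{L^\infty}(S(t)\Phi,\M)\le Ce^{-\beta t},\qquad\dim_f\M\le1+\frac{\Lambda(\alpha)}\beta.
$$
The global attractor has finite fractal dimension in $L^\infty$, and
\begin{equation}\label{3.dim}
\dim_f\A\le\inf_{\alpha>0}\frac{\Lambda(\alpha)}\alpha.
\end{equation}
\end{theorem}

\begin{proof}
Combine Theorems \ref{Th.cond} and \ref{Th.net}. For \eqref{3.dim}, let $\beta\to\alpha$.
\end{proof}

\begin{remark}
Put $\sigma_k=\lambda-\mu_k$, and let $d\ge0$ be the largest integer with $\sigma_1+\dots+\sigma_d\ge0$. Then $\sigma_{d+1}<0$, and the choice $\alpha=|\sigma_{d+1}|$ in \eqref{3.dim} gives
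$$
\dim_f\A\le d+\frac{\sigma_1+\dots+\sigma_d}{|\sigma_{d+1}|}.
$$
This is the Kaplan--Yorke expression for the operator $\Delta+\lambda$, cf.\ \cite{CF,Te}. So \eqref{3.key} does the work of the trace formula for volumes, without any linearization.
\end{remark}

\begin{remark}
The inequality $(1+x)_+\le e^x$ and the bound for the trace of $e^{\Delta/\alpha}$ given by (H1) imply
$$
\frac{\Lambda(\alpha)}\alpha\le\sum_ke^{(\lambda-\mu_k)/\alpha}\le n|\Omega|\,e^{\lambda/\alpha}\Big(\frac\alpha{4\pi}\Big)^{N/2}.
$$
Taking $\alpha=2\lambda/N$, we find, whatever the shape of $\K$,
$$
\dim_f\A\le n|\Omega|\Big(\frac{e\lambda}{2\pi N}\Big)^{N/2}.
$$
The power of $\lambda$ is optimal when $0$ is an interior point of $\K$. Indeed, for small $c_k$ the function $\sum_{\mu_k\le\lambda}c_ke^{\sigma_kt}e_k$ solves the equation for all $t\le0$ without touching the obstacle. So $\A$ contains a ball of dimension $\#\{k:\mu_k\le\lambda\}$, which grows like $\lambda^{N/2}$ by Weyl's law.
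\end{remark}

\subsection{More general reaction terms}

Segatti and Zelik also treat the system
\begin{equation}\label{3.g}
\Dt u-\Delta u+\partial I_\K(u)+g(x,u)\ni0,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $g$ is of class $C^1$ in $u$ and need not be a gradient. Solutions are defined by \eqref{1.vi} with $-g(x,u)$ in place of $\lambda u$. This case is covered as well.

\begin{theorem}
Let $g:\Omega\times\K\to\R^n$ be bounded, measurable in $x$, and Lipschitz in $u$ with a constant $\lambda$ independent of $x$. Then Theorem \ref{Th.main} holds for the semigroup of problem \eqref{3.g}.
\end{theorem}

\begin{proof}
In the penalized equation, replace $\lambda\Pi u_\eb$ by $-g(x,\Pi u_\eb)$, and throughout Section \ref{s1} replace $\lambda R$ by $\sup|g|$. The bracket in Duhamel's formula becomes $\Pi u_\eb-\eb g(x,\Pi u_\eb)$ and still lies in $\K_\eb$. Also $g(x,\Pi u_\eb)\to g(x,u)$ in $L^2(Q_T)$. This gives existence, the bound for $h_u$, and \eqref{1.reg}. The proofs of \eqref{1.en} and \eqref{1.sm} need only the inequality $-(g(x,u)-g(x,v))\cdot(u-v)\le\lambda|u-v|^2$. The rest of the argument uses the equation only through \eqref{1.en}, \eqref{1.reg} and \eqref{1.sm}.
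\end{proof}

\end{document}
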